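# Symmetric closed characteristics on compact convex hypersurfaces with cyclic symmetry of large order

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Let $\Sigma\subset\mathbf R^{2n}$ be a compact convex hypersurface invariant under a unitary rotation of order $k$ which acts freely and has all its angles in $(0,\pi)$. We prove that $\Sigma$ carries at least $n$ symmetric closed characteristics, provided the prime factors of $k$ exceed a bound depending only on $n$. No non-degeneracy or pinching is assumed, and the number $n$ is optimal. For these symmetries this answers the convex case of a question of Abreu, Liu and Macarini.*

## 1. Introduction and main results

Let $n\ge2$. Identify $\mathbf R^{2n}$ with $\mathbf C^n$, and let $J$ be multiplication by $\sqrt{-1}$. Let $\Sigma$ be a smooth compact hypersurface with positive definite second fundamental form which encloses the origin. Let $H$ be the function which is positively homogeneous of degree two and equals $1$ on $\Sigma$. A *closed characteristic* $(\tau,y)$ on $\Sigma$ is a solution of
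$$\dot y=J\nabla H(y),\qquad y(\tau)=y(0)\in\Sigma,\qquad \tau>0. \tag{1.1}$$
It is *prime* if $\tau$ is its least period. We always count closed characteristics by their images.

Write $e(x)=\exp(2\pi\sqrt{-1}\,x)$. For $k\ge2$ consider
$$P=\mathrm{diag}\big(e(w_1/k),\dots,e(w_n/k)\big),\qquad 0<w_j<k,\quad \gcd(w_j,k)=1. \tag{1.2}$$
Up to conjugation, these matrices give all free unitary actions of $\mathbf Z_k$ on $S^{2n-1}$. Let $\mathcal H_P$ be the set of hypersurfaces as above with $P\Sigma=\Sigma$. A closed characteristic on $\Sigma\in\mathcal H_P$ is *symmetric* if $P$ maps its image to itself. We write $\mathcal T_P(\Sigma)$ for the set of symmetric closed characteristics.

Without symmetry, Rabinowitz [Rab] and Weinstein [Wei] found one closed characteristic on every convex hypersurface, and Long and Zhu [LoZ] found $[n/2]+1$. The optimal number $n$ was reached by Wang, Hu and Long [WHL] for $n=3$, by Wang [Wan2] for $n=4$, and by Çineli, Ginzburg and Gürel [CGG] for all $n$.

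An ellipsoid $\sum_j|z_j|^2/r_j=1$ with all ratios $r_i/r_j$ $(i\ne j)$ irrational belongs to $\mathcal H_P$. It has exactly $n$ closed characteristics, and all of them are symmetric. Abreu, Liu and Macarini [ALM] asked whether
$$\#\mathcal T_P(\Sigma)\ge n \tag{1.3}$$
holds for every invariant star-shaped hypersurface. They proved $\#\mathcal T_P(\Sigma)\ge1$ in general, and $\#\mathcal T_P(\Sigma)\ge2$ in the dynamically convex case. For convex hypersurfaces, two symmetric closed characteristics had been found by Wang [Wan1] when $P=-I$, and by Zhang [Zha] for certain cyclic symmetries.

To my knowledge, two is the best published bound without non-degeneracy or pinching. Note that (1.3) does not follow from [CGG]. A hypersurface with few symmetric closed characteristics may have infinitely many other ones.

Our main result is the following.

**Theorem 1.1.** *For each $n$ there is a number $p_0(n)\ge3$ with the following property. Suppose every prime factor of $k$ is at least $p_0(n)$, and*
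$$0<w_j<k/2,\qquad 1\le j\le n. \tag{1.4}$$
*Then $\#\mathcal T_P(\Sigma)\ge n$ for every $\Sigma\in\mathcal H_P$.*

The theorem applies to the scalar rotation $P=e(1/k)I$. Moreover, (1.4) need only hold for some generator of the group. For prime $k$ this is true of all but a fraction $O_n(1/k)$ of the weight vectors (Remark 5.3). The remaining weights are covered under a condition on Jordan blocks.

**Theorem 1.2.** *Let $k$ be as in Theorem 1.1, let $P$ be any matrix (1.2), and let $\Sigma\in\mathcal H_P$. Suppose that, for each prime symmetric closed characteristic, every eigenvalue of the linearized Poincaré map which is a root of unity is semisimple. Then $\#\mathcal T_P(\Sigma)\ge n$.*

**Corollary 1.3.** *Let $\Gamma\subset U(n)$ be a finite cyclic group which acts freely on $S^{2n-1}$, preserves $\Sigma$, and contains a matrix $P$ as in Theorem 1.1. Then the induced flow on the lens space $\Sigma/\Gamma$ has at least $n$ non-contractible simple closed orbits.*

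These results do not answer the question of [ALM] in full. We use convexity, we do not treat small orders such as $P=-I$, and $p_0(n)$ comes from a compactness argument and is not computed.

Here is an outline of the proof. Assume that $\mathcal T_P(\Sigma)$ is finite.

(i) We study the dual action functional with the boundary condition $z(1)=P^hz(0)$, where $h$ is prime to $k$. Only symmetric closed characteristics give critical points. We show that every non-empty sublevel set is a rational homology sphere.

(ii) Hence the index of a homologically essential iterate is determined by the number of essential iterates below it. This is an identity between sums of sawtooth functions of the iteration number $l$. It is available only for $l$ prime to $k$.

(iii) If there are fewer than $n$ essential closed characteristics, the identity has a bounded number of terms. We show that it then extends to $l=k$ and to suitable nearby points of the associated torus. Thus we learn the index of an ordinary periodic solution, although we have no control of the ordinary periodic problem.

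(iv) We evaluate the identity at two opposite perturbations of $l=k$ and compare with the index bound given by convexity. This produces $n$ essential closed characteristics.

Step (i) adapts the scheme of [CGG], which combines index recurrence, a uniform bound on the lifetime of homology classes (cf. [GiS]) and the Smith inequality (cf. [She]). The index inequality it needs is modelled on that of Liu, Long and Zhu [LLZ]. The limit argument in (iii) is of the kind behind Lawrence's theorem [Law] on closed subgroups of tori. The use in (iv) of two opposite simultaneous returns, in which iterates occur in reversed order, goes back to [LoZ] and [Wan2].

Section 2 contains the critical point theory and Section 3 the index theory. Step (i) is carried out in Section 4, the extension property is proved in Section 5, and the main results are proved in Section 6.

We write $\mathbf N_k$ for the set of positive integers prime to $k$, and $\mathbf T=\mathbf R/\mathbf Z$. The symbols $[x]$ and $\{x\}$ denote the integer and fractional parts of $x$. We put
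$$\psi(x)=\{x\}-\tfrac12\quad(x\notin\mathbf Z),\qquad \psi(x)=0\quad(x\in\mathbf Z). \tag{1.5}$$
This is an odd function on $\mathbf T$. At every point it equals the mean of its two one-sided limits.

## 2. Critical point theory for symmetric closed characteristics

In Sections 2–4 we fix an odd $k\ge3$, a matrix (1.2) and $\Sigma\in\mathcal H_P$, and we assume

**(F)** *The set $\mathcal T_P(\Sigma)$ is finite.*

Let $\varphi^t$ be the flow of $J\nabla H$. Choose a prime representative $(\tau,y)$ of each element of $\mathcal T_P(\Sigma)$, and put $a_y=\tau/k$. The group generated by $P$ acts freely on $y(\mathbf R)$ and commutes with the flow. So there is $c_y\in\mathbf N_k$ with
$$y(t+a_y)=P^{c_y}y(t). \tag{2.1}$$
We call a pair $(y,l)$ with $l\in\mathbf N_k$ a *segment*, of *length* $la_y$ and *class* $lc_y\in\mathbf Z_k^\times$.

Let $h\in\mathbf Z_k^\times$, $t>0$ and $z\in\Sigma$. If $\varphi^t(z)=P^hz$, the orbit of $z$ is closed and symmetric. Hence the solutions of this equation form finitely many circles, one for each segment of class $h$ and length $t$.

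Put $M_y=P^{-c_y}D\varphi^{a_y}(y(0))\in\mathrm{Sp}(2n)$. By equivariance,
$$M_y^l=P^{-lc_y}D\varphi^{la_y}(y(0)).$$
By homogeneity, $M_y$ fixes $y(0)$ and $\dot y(0)$, and these vectors span a symplectic plane. Thus $I_2$ is a direct summand of $M_y$.

Let $G$ be the Legendre transform of $H$. It is homogeneous of degree two and smooth away from $0$, and its gradient is Lipschitz and strongly monotone. For $h\in\mathbf Z_k^\times$ let
$$E_h=\{u\in L^2_{loc}(\mathbf R,\mathbf C^n)\mid u(s+1)=P^hu(s)\}\cong L^2([0,1],\mathbf C^n).$$
As $P^h-I$ is invertible, each $u\in E_h$ determines a unique $z=\Pi u\in E_h$ with $\dot z=Ju$. The operator $\Pi$ is compact and self-adjoint. It has eigenvalues $1/\big(2\pi(m+hw_j/k)\big)$ for $m\in\mathbf Z$.

For $t>0$ define Clarke's dual functional and its negative set by
$$\Psi_t(u)=\int_0^1G(u)\,ds-\frac t2\int_0^1\Pi u\cdot u\,ds,\qquad Y^h_t=\{u\in E_h\mid\Psi_t(u)<0\}. \tag{2.2}$$
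The sets $Y^h_t$ increase with $t$. They are empty for small $t$ and non-empty for large $t$. The circle $S^1=\mathbf R/k\mathbf Z$ acts on them by time shifts, with finite isotropy groups.

A point $u\neq0$ is critical for $\Psi_t$ exactly when $z=\nabla G(u)$ solves $\dot z=tJ\nabla H(z)$. Thus a segment $(y,l)$ of class $h$ and length $t$ gives a critical set $C(y,l)$, the cone over a circle with isotropy group $\mathbf Z_l$. There are no other non-zero critical points. We call $t$ *critical* for $h$ if such a segment exists, and *regular* otherwise.

For $j\in\mathbf N_k$, the map $u(s)\mapsto u(js)$ identifies $E_h$ with the fixed space of $\mathbf Z_j\subset S^1$ in $E_{jh}$. It carries $\Psi_t$ to $\Psi_{jt}$. Therefore
$$Y^h_t\cong(Y^{jh}_{jt})^{\mathbf Z_j}. \tag{2.3}$$

Let $i(y,l)$ and $\nu(y,l)$ be the index and nullity of the formal Hessian
$$v\longmapsto\int_0^1\big(G''(u)v\cdot v-t\,\Pi v\cdot v\big)\,ds,\qquad u\in C(y,l),\quad t=la_y. \tag{2.4}$$
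Then $\nu(y,l)=\dim\ker(M_y^l-I)$. This counts the radial direction and the direction of the orbit. Define the critical module
$$K^*(y,l)=H^*_{S^1}\big(Y^h_t\cup C(y,l),\,Y^h_t;\mathbf Q\big).$$
We call a segment *essential* if $K^*(y,l)\ne0$. We call $y$ essential if one of its segments is.

We use the standard finite-dimensional reduction (cf. [Eke], [WHL]). Fix an upper bound $T_0$ for $t$. Let $V$ be the sum of the eigenspaces of $\Pi$ with eigenvalues above a small positive number. Then $\Psi_t$ is strongly convex along $V^\perp$ for $t\le T_0$. Put
$$f_t(v)=\min_{v'\in V^\perp}\Psi_t(v+v'),\qquad v\in V.$$
This function is $C^1$ in $(t,v)$ and homogeneous of degree two in $v$. It is concave in $t$, and $\partial_tf_t(v)<0$ when $v\neq0$ and $f_t(v)\le0$.

By convexity of the fibres, the projection to $V$ followed by radial projection is an equivariant homotopy equivalence
$$Y^h_t\longrightarrow X_t=\{v\in V\mid\|v\|=1,\ f_t(v)<0\}.$$
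It commutes with the inclusions. The $X_t$ are the strict sublevel sets of the proper $C^1$ function $\rho:X_{T_0}\to(0,T_0)$ defined by $f_{\rho(v)}(v)=0$.

The minimizer $u$ on a fibre satisfies $\nabla G(u)-t\Pi u\in V$. So near a non-zero critical point it is continuous and nowhere zero, and the implicit function theorem in $C^0$ shows that $\rho$ is smooth there. On a slice transverse to the critical circle of $(y,l)$, the function $\rho$ has an isolated critical point of index $i(y,l)$ and nullity $\nu(y,l)-2$. The module $K^*(y,l)$ is the $\mathbf Z_l$-invariant part of the critical cohomology of this point.

For regular $t$, it follows that $Y^h_t$ has the homotopy type of a compact manifold with boundary. The homotopy type changes only at critical values.

**Proposition 2.1.** *Let $t$ be critical for $h$ and let $\epsilon>0$ be small. The sums below run over the segments of class $h$ and length $t$.*

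*(i) Over any field, $H_*(Y^h_{t+\epsilon},Y^h_{t-\epsilon})$ is a direct sum of finite-dimensional spaces of Euler characteristic zero. The summand of $(y,l)$ lies in degrees from $i(y,l)$ to $i(y,l)+\nu(y,l)-1$.*

*(ii) We have $H^*_{S^1}(Y^h_{t+\epsilon},Y^h_{t-\epsilon};\mathbf Q)=\bigoplus K^*(y,l)$, and $H^2(BS^1;\mathbf Q)$ acts on this space by zero.*

**Proof.** Both decompositions are the usual localization at isolated critical orbits [GrM]. By the splitting lemma, the critical groups on a slice lie in degrees from $i$ to $i+\nu-2$. The local pair fibres over the critical circle, so the Wang sequence gives (i).

In (ii), the action of $H^*(BS^1;\mathbf Q)$ factors through the equivariant cohomology of a tubular neighbourhood of the circle. This is $H^*(B\mathbf Z_l;\mathbf Q)=\mathbf Q$. ∎

**Lemma 2.2.** *There is $C>0$ such that the inclusion $Y^h_t\subset Y^h_{t+C}$ is null-homotopic for all $h$ and $t$.*

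**Proof.** Let $u_0(s)=(e(s),0,\dots,0)$, and choose $C>4\pi\int_0^1G(u_0)$. For $0<\lambda<1$ and $r\ge0$, define $u_{\lambda,r}\in L^2([0,1],\mathbf C^n)$ by
$$u_{\lambda,r}(s)=\frac1\lambda\,u\Big(\frac s\lambda\Big)\quad(s<\lambda),\qquad u_{\lambda,r}(s)=\frac r{1-\lambda}\,u_0\Big(\frac{s-\lambda}{1-\lambda}\Big)\quad(s>\lambda).$$
The path $\Pi u_{\lambda,r}$ is $\Pi u$, reparametrized and followed by a closed circle. Hence
$$\int\Pi u_{\lambda,r}\cdot u_{\lambda,r}=\int\Pi u\cdot u+\frac{r^2}{2\pi}.$$
For $\lambda_0=t/(t+C)$ this gives
$$\frac{\Psi_{t+C}(u_{\lambda_0,r})}{t+C}=\frac{\Psi_t(u)}t+r^2\Big(\frac1C\int_0^1G(u_0)-\frac1{4\pi}\Big).$$

First deform $u\in Y^h_t$ through $u_{\lambda,0}$, with $\lambda$ decreasing from $1$ to $\lambda_0$. Along this path $\Psi_{t+C}$ increases to a negative value. Then use $((1-r)u)_{\lambda_0,r}$ for $0\le r\le1$. This stays in $Y^h_{t+C}$ and ends at a point independent of $u$. ∎

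The next lemma is the Gromoll–Meyer periodicity of critical modules (cf. [GrM], [WHL]). Let $\mathcal D_y$ consist of the number $2$ and of those $d\in\mathbf N_k$, $d>1$, which are orders of eigenvalues of $M_y$. Then $\#\mathcal D_y\le n$. The *type* of $l\in\mathbf N_k$ is the set $\{d\in\mathcal D_y: d\mid l\}$.

**Lemma 2.3.** *The graded space $K^{*+i(y,l)}(y,l)$ depends only on $y$ and the type of $l$.*

**Proof.** Let $m$ be the least common multiple of the type of $l$. Then $m\mid l$, $m\equiv l \pmod 2$, and $\nu(y,m)=\nu(y,l)$.

By the identification giving (2.3), the fixed set of $\mathbf Z_{l/m}$ in a slice for $(y,l)$ is a slice for $(y,m)$. The nullities agree. So the equivariant splitting lemma gives a common characteristic manifold, on which $\mathbf Z_l$ acts through $\mathbf Z_m$.

The space in the statement is the invariant part of the critical cohomology of this manifold, tensored with the orientation line of the negative space. The generator of $\mathbf Z_l$ acts on that line by $(-1)^b$, where $b$ is the dimension of its $(-1)$-eigenspace in the negative space. We have $b=0$ for odd $l$, and $b=i(y,2)-i(y,1)$ for even $l$. Thus the sign is the same for $l$ and $m$. ∎

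## 3. Index iteration theory for symmetric closed characteristics

Let $\gamma$ be a path in $\mathrm{Sp}(2n)$ from $I$ to $M$. For $\omega=\pm1$, let $i_\omega(\gamma)$ be Long's $\omega$-index. It depends only on the class of $\gamma$ in the universal covering group, and multiplication by a loop of Maslov index $q$ adds $2q$ to it. Write $\hat i(\gamma)$ for the mean index, $S(M)=S_M^+(1)$ for the splitting number at $1$, and $\nu(M)=\dim\ker(M-I)$.

We need the following known facts. Part (ii) is Long's precise iteration formula written in terms of $\psi$. There the $2\pi\theta_j$ are the angles of the planar rotations in the basic normal form of $M$.

**Theorem 3.1.** (cf. [Lon], Chapters 5, 8, 9 and 15)

*(i) Extend $\gamma$ over $[t_0,t_1]$ by a positive path, that is, $\dot\gamma=JB(t)\gamma$ with $B(t)>0$. Then $i_\omega$ increases by $\sum_{t_0\le t<t_1}\dim\ker(\gamma(t)-\omega I)$. A positive path starting at $I$ has $i_1\ge n$.*

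*(ii) There are $\theta_1,\dots,\theta_r\in(0,1)\setminus\{\frac12\}$, with $r\le n$ and each $e(\theta_j)$ an eigenvalue of $M$, such that for all $l\ge1$*
$$i_1(\gamma^l)+S(M^l)=l\,\hat i(\gamma)-2\sum_{j=1}^r\psi(l\theta_j). \tag{3.1}$$
*The number $S(M^l)$ depends only on which eigenvalues of $M$ are $l$-th roots of unity. Moreover,*
$$S(M^l)\ge S(M)+\#\{j\mid l\theta_j\in\mathbf Z\},\qquad \nu(M)-S(M)\le n-r. \tag{3.2}$$

*(iii) We have $i_1(\gamma^2)=i_1(\gamma)+i_{-1}(\gamma)$. The function $S$ is non-negative and additive under symplectic direct sums. If the eigenvalue $1$ of $M$ is semisimple, then $\nu(M)=2S(M)$.*

We apply this to a symmetric closed characteristic $y$. Let $\Phi(t)$ be the class of the path $D\varphi^s(y(0))$, $0\le s\le t$. Let $\tilde P$ be the class of the path $\mathrm{diag}(e(sw_j/k))$, $0\le s\le1$. Then $\gamma_y=\tilde P^{-c_y}\Phi(a_y)$ ends at $M_y$, and equivariance gives
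$$\gamma_y^l=\tilde P^{-lc_y}\Phi(la_y). \tag{3.3}$$

Let $\Theta_y$ be the list of the numbers $\theta_j$ for $\gamma_y$. For all $l\in\mathbf Z$ put
$$\Delta_y=\hat i(\gamma_y)+\frac{2c_y}k\sum_jw_j,\qquad \kappa_y(l)=l\Delta_y-2\sum_{\theta\in\Theta_y}\psi(l\theta)-2\sum_{j=1}^n\psi\Big(\frac{lc_yw_j}k\Big). \tag{3.4}$$

**Proposition 3.2.** *Let $y$ be a symmetric closed characteristic.*

*(i) For $l\in\mathbf N_k$ we have $i(y,l)+S(M_y^l)=\kappa_y(l)$.*

*(ii) For $m\ge1$ we have $\kappa_y(km)\ge n+1+\#\{\theta\in\Theta_y\mid km\theta\in\mathbf Z\}$.*

*(iii) Assume (1.4) or the semisimplicity hypothesis of Theorem 1.2. Then every segment $(y,l)$ of class $1$ satisfies*
$$i(y,l)+2S(M_y^l)-\nu(y,l)\ge0. \tag{3.5}$$

**Proof.** (i) This is the usual identification of the Morse index with a $P$-index (cf. [DoL]). Put $t=la_y$ and $h=lc_y$. Let $\Phi_\lambda$ be the time-$t$ fundamental solution of $\dot z=\lambda JH''(y)z$.

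Diagonalize the compact term of (2.4) with respect to the positive term. This gives
$$i(y,l)=\sum_{0<\lambda<1}\dim\ker(P^{-h}\Phi_\lambda-I).$$
The path $\lambda\mapsto\Phi_\lambda$, $0\le\lambda\le1$, is positive and represents $\Phi(t)$.

Let $\beta$ be the path which first rotates the $j$-th coordinate through the angle $-2\pi\{hw_j/k\}$ and then follows $P^{-h}\Phi_\lambda$. Its first part has $i_1=-n$. By Theorem 3.1(i),
$$i(y,l)=i_1(\beta)+n. \tag{3.6}$$
By (3.3), $\beta$ is the product of $\gamma_y^l$ and a loop of Maslov index $\sum_j[lc_yw_j/k]$. Now use (3.1) and the relation $[x]=x-\psi(x)-\frac12$, valid for $x\notin\mathbf Z$.

(ii) The element $\tilde P^k$ is a loop of Maslov index $\sum_jw_j$. So (3.1) and (3.3) give
$$\kappa_y(km)=i_1(\Phi(kma_y))+S(M_y^{km}).$$
The first term is at least $n$, because the path is positive. Since $I_2$ is a summand of $M_y$, we have $S(M_y)\ge1$. Now apply (3.2).

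(iii) Note that $M_y^k=D\varphi^{ka_y}(y(0))$ is the direct sum of $I_2$ and the linearized Poincaré map. Under the semisimplicity hypothesis we therefore have $\nu(y,l)=2S(M_y^l)$, and (3.5) follows.

Assume (1.4) instead. For $h=1$, the first part of $\beta$ consists of rotations through angles of size less than $\pi$, so it has $i_{-1}=0$. Hence $i_{-1}(\beta)\ge0$.

Apply Theorem 3.1 to $\beta$, with endpoint $M=M_y^l$ and numbers $\theta_1,\dots,\theta_r$. Since $\psi(2\theta_j)-2\psi(\theta_j)=\pm\frac12$, we get
$$i_1(\beta)+S(M)-i_{-1}(\beta)=2\sum_j\big(\psi(2\theta_j)-2\psi(\theta_j)\big)+S(M^2)-S(M)\ge-r.$$
By (3.6), $i(y,l)+S(M)\ge n-r$. The second inequality in (3.2) now gives (3.5). ∎

The following is a version of the common index jump theorem of [LoZ]. A subset of $(0,\infty)$ is *relatively dense* if it meets every subinterval of some fixed length.

**Lemma 3.3.** *Let $l_0\ge1$ and $\eta>0$. There is a relatively dense set of $T>0$ with the following property. For each $y\in\mathcal T_P(\Sigma)$ there are a multiple $L_y>l_0$ of $k$ and an even integer $d_y$ such that*
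$$|L_ya_y-T|<\eta,\qquad |d_y-T\Delta_y/a_y|<\eta,$$
*and, for all $l\in\mathbf N_k$ with $l\le l_0$,*
$$\nu(y,L_y\pm l)=\nu(y,l),$$
$$i(y,L_y+l)=d_y+i(y,l),\qquad i(y,L_y-l)=d_y-i(y,l)-2S(M_y^l).$$

**Proof.** Let $N$ be a common multiple of $k$ and of the orders of all eigenvalues of all $M_y$ which are roots of unity. Consider the large $T'$ for which all the numbers $T'/(Na_y)$ and $T'\theta/a_y$, $\theta\in\Theta_y$, lie within $\delta$ of $\mathbf Z$. These $T'$ form a relatively dense set, because a linear flow on a torus is almost periodic.

Let $L_y'$ be the multiple of $N$ nearest to $T'/a_y$. Then $L_y'\theta\equiv\delta_\theta \pmod 1$ with $\delta_\theta=O(\delta)$, and $\delta_\theta=0$ for rational $\theta$. Put $d_y'=L'_y\Delta_y-2\sum_\theta\delta_\theta$. For small $\delta$, (3.4) gives
$$\kappa_y(jL_y'\pm l)=jd_y'\pm\kappa_y(l),\qquad j=1,2,\quad 1\le l\le l_0.$$
Taking $j=l=1$ and using Proposition 3.2(i), we see that $d_y'$ is an integer.

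Set $T=2T'$, $L_y=2L'_y$ and $d_y=2d'_y$. The numbers $\nu$ and $S$ are the same for $M_y^{L_y\pm l}$ and $M_y^l$. The lemma now follows from Proposition 3.2(i). ∎

## 4. A spherical property of the sublevel sets

In this section we assume (F), and we assume (3.5) for all segments of class $1$.

**Proposition 4.1.** *Let $h\in\mathbf Z_k^\times$ and let $t$ be regular for $h$. Then $Y^h_t$ is empty or has the rational homology of an odd-dimensional sphere.*

**Proof.** *Step 1. For a relatively dense set of regular $T$, the space $Y_T=Y_T^{-1}$ has total Betti number $2$ over every field.*

Let $C$ be as in Lemma 2.2. Apply Lemma 3.3 with $l_0>(C+2)/\min a_y$ and $\eta<\min(\frac12,\min a_y)$, and take $T$ large. This $T$ is regular, because $L_y\notin\mathbf N_k$. Choose regular values $T_-\in(T-C-1,T-C)$ and $T_+\in(T+C,T+C+1)$.

A segment of class $-1$ with length in $(T_-,T)$ has the form $(y,L_y-l)$, where $1\le l\le l_0$ and $(y,l)$ has class $1$. By Lemma 3.3 and (3.5),
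$$i(y,L_y-l)+\nu(y,L_y-l)-1\le d_y-1.$$
So its contribution in Proposition 2.1(i) lies in degrees in $[d_y-B,d_y-1]$, with $B$ independent of $T$. Similarly, a segment with length in $(T,T_+)$ has the form $(y,L_y+l)$ and contributes only in degrees in $[d_y,d_y+B]$.

Suppose that $\tilde H_q(Y_T)\ne0$. By Lemma 2.2, this space injects into $H_q(Y_T,Y_{T_-})$ and is a quotient of $H_{q+1}(Y_{T_+},Y_T)$. Hence there are $y$ and $y'$ with
$$d_y-B\le q\le d_y-1,\qquad d_{y'}\le q+1\le d_{y'}+B. \tag{4.1}$$
In particular $|d_y-d_{y'}|\le2B$. For large $T$ this forces $\Delta_y/a_y=\Delta_{y'}/a_{y'}$. Then $|d_y-d_{y'}|<2\eta<1$, so $d_y=d_{y'}$. By (4.1), $q=d_y-1$ is odd.

Thus $Y_T$ is non-empty and its reduced homology lies in odd degrees. Its Euler characteristic is zero by Proposition 2.1(i). This proves Step 1.

*Step 2.* Let $I$ be an open interval of regular values for $h$ which contains $t$. By Dirichlet's theorem there are arbitrarily large primes $p$ with $ph\equiv-1\pmod k$. For such a large $p$, the interval $pI$ contains a number $T$ from Step 1.

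We use the Smith inequality ([Bre], Chapter III). It states that for an action of $\mathbf Z_p$ on a manifold, the total $\mathbf F_p$-Betti number of the fixed set is at most that of the manifold. Apply it to the finite-dimensional model of $Y^{-1}_T$. With (2.3) we obtain
$$\dim H_*(Y^h_t;\mathbf Q)\le\dim H_*(Y^h_{T/p};\mathbf F_p)\le\dim H_*(Y^{-1}_T;\mathbf F_p)=2.$$
Since $Y^h_t$ has Euler characteristic zero, the proposition follows. ∎

Let $D_h(t)$ be the number of essential segments of class $h$ and length less than $t$.

**Corollary 4.2.** *Two different essential segments cannot have both the same class and the same length. If $(y,l)$ is essential, then $K^*(y,l)$ is one-dimensional and lies in degree $2D_{lc_y}(la_y)$.*

**Proof.** Let $x$ generate $H^2(BS^1;\mathbf Q)$. Suppose that $Y^h_t$ has the rational homology of $S^{2D-1}$, where $D=0$ if it is empty. The circle acts with finite isotropy groups on a finite-dimensional model, so the equivariant cohomology is finite-dimensional. The Gysin sequence then gives $H^*_{S^1}(Y^h_t;\mathbf Q)=\mathbf Q[x]/(x^D)$.

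Let $D_-$ and $D_+$ be the values of $D$ just below and just above a critical value. The restriction map is surjective. So the relative equivariant cohomology is $(x^{D_-})/(x^{D_+})$.

By Proposition 2.1(ii), $x$ annihilates this space. Hence it is either zero, or one-dimensional of degree $2D_-$ with $D_+=D_-+1$. Both statements follow by induction over the critical values. ∎

## 5. An extension property for sums of sawtooth functions

We first record a form of the Kronecker–Weyl theorem.

**Lemma 5.1.** *Let $\xi_j\in\mathbf T^N$, and let $k_j>1$ be integers whose least prime factors tend to infinity. After passing to a subsequence, the following holds. Let*
$$\Lambda=\{\chi\in\mathbf Z^N\mid\chi\cdot\xi_j=0\text{ for all large }j\},\qquad \mathcal G=\{x\in\mathbf T^N\mid\chi\cdot x=0\text{ for all }\chi\in\Lambda\}.$$
*Then $\xi_j\in\mathcal G$ for large $j$. Each non-empty open subset of $\mathcal G$ meets $\mathbf N_{k_j}\xi_j$ for all large $j$.*

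**Proof.** By a diagonal argument, we may assume that each $\chi\notin\Lambda$ satisfies $\chi\cdot\xi_j\ne0$ for all large $j$. The group $\Lambda$ is finitely generated, so $\xi_j\in\mathcal G$ for large $j$.

For $0\ne\alpha\in\mathbf T$, compute the mean value of $e(l\alpha)$ over $l\in\mathbf N_k$ by inclusion and exclusion. It vanishes unless $\alpha$ has squarefree order $q$ dividing $k$. In that case it equals $\prod_{p\mid q}\big(-1/(p-1)\big)$.

So the sequence $(l\xi_j)_{l\in\mathbf N_{k_j}}$ has a limiting distribution. As $j\to\infty$, the Fourier coefficients of these distributions tend to the indicator function of $\Lambda$. Hence the distributions converge weakly to the Haar measure of $\mathcal G$. ∎

**Proposition 5.2.** *For all $N,B\ge1$ there are $p_*$ and $\epsilon\in(0,\frac14)$ with the following property.*

*Let $k>1$ have no prime factor less than $p_*$. Let $\xi\in\mathbf T^N$ and $I\subset\{1,\dots,N\}$. Let $b_1,\dots,b_N$ be integers with $|b_i|\le B$, and put*
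$$F(x)=\sum_{i=1}^Nb_i\psi(x_i),\qquad U=\{x\in\mathbf T^N\mid x_i\ne0\text{ for all }i\in I\}.$$
*Suppose that $F$ is constant on $U\cap\mathbf N_k\xi$ and that $k\xi\in U$. Let $\delta\in\mathbf R^N$ satisfy $|\delta|_\infty<\epsilon$ and project to an integer multiple of $\xi$. Then*
$$F(k\xi+\lambda\delta)=0\qquad\text{for all small }\lambda\ge0. \tag{5.1}$$

**Proof.** Suppose not. Then there are counterexamples $(k_j,\xi_j,\delta_j)$ in which $\delta_j\to0$ and the least prime factor of $k_j$ tends to infinity. Pass to a subsequence along which $F$ and $U$ are fixed, the constant values converge to some $c$, and Lemma 5.1 holds. Let $\mathfrak g\subset\mathbf R^N$ be the Lie algebra of $\mathcal G$.

Call $x\in\mathcal G$ *generic* if $x_i\ne0$ for every $i$ such that the $i$-th coordinate is not identically zero on $\mathfrak g$. The other coordinates are locally constant on $\mathcal G$. So $F|_{\mathcal G}$ is continuous at generic points. By Lemma 5.1, $F=c$ at all generic points of $\mathcal G\cap U$.

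Choose $\zeta\in\mathfrak g$ with $\zeta_i\ne0$ for every coordinate which is not identically zero on $\mathfrak g$. Let $x\in\mathcal G\cap U$ be arbitrary. For small $\lambda>0$, the points $x\pm\lambda\zeta$ are generic and lie in $U$. Since $\psi$ is the mean of its one-sided limits,
$$F(x)=\tfrac12\lim_{\lambda\to0^+}\big(F(x+\lambda\zeta)+F(x-\lambda\zeta)\big)=c.$$
The set $\mathcal G\cap U$ contains $k_j\xi_j$ for large $j$, and it is invariant under $x\mapsto-x$. Since $F$ is odd, $c=0$.

For each of finitely many generators $\chi$ of $\Lambda$ and large $j$, the number $\chi\cdot\delta_j$ is an integer. It tends to zero, so $\delta_j\in\mathfrak g$ for large $j$. Then $k_j\xi_j+\lambda\delta_j\in\mathcal G\cap U$ for small $\lambda$, and (5.1) holds. This is a contradiction. ∎

**Remark 5.3.** There is $C_n$ with the following property. Suppose that all prime factors of $k$ exceed $C_n$, and that no $\chi\in\mathbf Z^n$ with $0<|\chi|_\infty\le C_n$ satisfies $\chi\cdot w\equiv0\pmod k$. Then some generator of the group $\langle P\rangle$ satisfies (1.4).

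Indeed, for a sequence of counterexamples, Lemma 5.1 applied to the vectors $w/k$ gives $\mathcal G=\mathbf T^n$. So $\mathbf N_k\,w/k$ eventually meets $(0,\frac12)^n$, a contradiction. For prime $k$, the excluded weight vectors form a fraction at most $(2C_n+1)^n/(k-1)$ of all weight vectors.

## 6. Proof of the main theorems

Take $p_*$ and $\epsilon$ from Proposition 5.2 with $N=3n+n2^{n+1}$ and $B=3^n$. Let $p_0(n)$ be an integer larger than both $p_*$ and $(1+1/\epsilon)^{nN}$.

**Proposition 6.1.** *Suppose that every prime factor of $k$ is at least $p_0(n)$. Assume (F), and assume (3.5) for all segments of class $1$. Then at least $n$ symmetric closed characteristics are essential.*

**Proof.** Assume that at most $n-1$ are essential. At least one is essential, because $Y^h_t\ne\emptyset$ for large $t$.

*Step 1. Counting essential segments.*

Let $\chi_y(l)$ be $1$ if $(y,l)$ is essential, and $0$ otherwise. By Lemma 2.3, it depends only on the type of $l$. Inclusion and exclusion over the subsets of $\mathcal D_y$ gives
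$$\chi_y(l)=\sum_{m\mid l}e_{y,m},\qquad l\in\mathbf N_k. \tag{6.1}$$
Here the $e_{y,m}$, $m\in\mathbf N_k$, are integers with $|e_{y,m}|\le3^n$. For each $y$, at most $2^n$ of them are non-zero.

Let $\mathcal V$ be the set of pairs $v=(y,m)$ with $e_v\ne0$. Put $a_v=ma_y$ and $c_v=mc_y$, and let $\bar c_v$ be an integer inverse of $c_v$ modulo $k$. Only essential $y$ occur in $\mathcal V$, so $\#\mathcal V\le n2^n$. Evaluating (6.1) at a common multiple of all the numbers $m$ gives
$$\sum_{v\in\mathcal V}e_v\le n-1. \tag{6.2}$$

Let $a=\min_{v\in\mathcal V}a_v$ and $\mathcal V_0=\{v\in\mathcal V\mid a_v=a\}$. If $v=(y,m)\in\mathcal V_0$, then $m$ is the least integer with $e_{y,m}\neq0$. By (6.1), $v$ is an essential segment and $e_v=1$. Hence $\#\mathcal V_0\le n-1$. By Corollary 4.2, the classes $c_v$ with $v\in\mathcal V_0$ are pairwise distinct.

*Step 2. An identity for each $x=(y,m)\in\mathcal V_0$.*

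Let $l\in\mathbf N_k$ be such that $ml$ has the same type as $m$. All large primes have this property. The segment $(y,ml)$ is essential, of class $lc_x$ and length $la$. By Lemma 2.3, Proposition 3.2(i) and Corollary 4.2,
$$2D_{lc_x}(la)=\kappa_y(ml)+s, \tag{6.3}$$
where $s$ does not depend on $l$.

Exactly one essential segment has this class and this length. So by (6.1),
$$D_{lc_x}(la)+\tfrac12=\sum_ve_vN_v.$$
Here $N_v$ counts the $j\ge1$ with $j\equiv lc_x\bar c_v\pmod k$ and $ja_v\le la$, and equality is counted with weight $\frac12$. Writing $j=k(q+\{lc_x\bar c_v/k\})$ with $q\ge0$, we find
$$N_v=\frac{la}{ka_v}-\psi\Big(\frac{lc_x\bar c_v}k\Big)-\psi\Big(\frac{la}{ka_v}-\frac{lc_x\bar c_v}k\Big).$$

Insert this and (3.4) into (6.3). The terms linear in $l$ must agree, so
$$km\Delta_y=2\sum_ve_v\frac a{a_v}. \tag{6.4}$$
The remaining terms show that
$$\sum_{\theta\in\Theta_y}\psi(lm\theta)+\sum_{j=1}^n\psi\Big(\frac{lc_xw_j}k\Big)-\sum_ve_v\psi\Big(\frac{lc_x\bar c_v}k\Big)-\sum_ve_v\psi\Big(\frac{la}{ka_v}-\frac{lc_x\bar c_v}k\Big) \tag{6.5}$$
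does not depend on $l$.

Write (6.5) as $F_x(l\xi^x)$. The vector $\xi^x$ has the coordinates
$$m\theta,\qquad\frac{c_xw_j}k,\qquad\frac{c_x\bar c_v}k,\qquad\frac a{ka_v}-\frac{c_x\bar c_v}k. \tag{6.6}$$
Add the coordinates $m/d$ for $d\in\mathcal D_y$ with $d\nmid m$. Give them coefficient zero, and let them form the set $I$. Finally add zero coordinates until there are $N$ in all.

For $l\in\mathbf N_k$, we have $l\xi^x\in U$ exactly when $ml$ has the same type as $m$. Also $k\xi^x\in U$, since each $d\in\mathcal D_y$ is prime to $k$. So Proposition 5.2 applies to $F_x$ and $\xi^x$.

*Step 3. Two opposite perturbations.*

By the pigeonhole principle, there is an integer $u$ with $1\le u<p_0(n)$ such that, for every $x\in\mathcal V_0$, the point $u\bar c_x\xi^x$ has a lift $\delta^x\in\mathbf R^N$ with $|\delta^x|_\infty<\epsilon$. This $u$ is prime to $k$.

The second and third groups of coordinates of $\delta^x$ in (6.6) do not depend on $x$. They are the lifts $\omega_j$ of $uw_j/k$ and $\eta_v$ of $u\bar c_v/k$ to $(-\epsilon,\epsilon)$. Put
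$$R=\lim_{\lambda\to0^+}\Big(\sum_j\psi(\lambda\omega_j)-\sum_ve_v\psi(\lambda\eta_v)\Big).$$

The numbers $\eta_v$ with $v\in\mathcal V_0$ are pairwise distinct, because the classes $c_v$ are. For $v\in\mathcal V_0$, the coordinate of $\delta^x$ in the fourth group is $\eta_x-\eta_v$.

Choose $\sigma\in\{1,-1\}$ with $\sigma R\le0$. Then choose the element $x=(y,m)$ of $\mathcal V_0$ for which $\sigma\eta_x$ is least. By Proposition 5.2,
$$F_x(k\xi^x+\lambda\sigma\delta^x)=0$$
for small $\lambda>0$. We let $\lambda\to0^+$ in the four sums which make up $F_x$.

Denote the limit of the first sum by $A$. Then
$$A\le\sum_{\theta\in\Theta_y}\psi(km\theta)+\tfrac12\,\#\{\theta\in\Theta_y\mid km\theta\in\mathbf Z\}.$$
By (3.4) and Proposition 3.2(ii),
$$km\Delta_y-2A\ge n+1. \tag{6.7}$$

The second and third sums together tend to $\sigma R$.

In the fourth sum, the argument of $\psi$ tends to $a/a_v$. There are three cases.

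- If $v\notin\mathcal V_0$, then $0<a/a_v<1$, and the limit is $a/a_v-\frac12$.
- If $v\in\mathcal V_0\setminus\{x\}$, the argument is $1+\lambda\sigma(\eta_x-\eta_v)<1$. The limit is $\frac12$, which again equals $a/a_v-\frac12$.
- If $v=x$, the argument is an integer. The value is $0=(a/a_x-\frac12)-\frac12$, and $e_x=1$.

Therefore
$$A+\sigma R=\sum_ve_v\Big(\frac a{a_v}-\frac12\Big)-\frac12.$$
Together with (6.4) and (6.2), this gives
$$km\Delta_y-2A=\sum_ve_v+1+2\sigma R\le n.$$
This contradicts (6.7). ∎

**Proof of Theorems 1.1 and 1.2.** There is nothing to prove if $\mathcal T_P(\Sigma)$ is infinite. Otherwise (F) holds, and Proposition 3.2(iii) gives (3.5) in both cases. Now apply Proposition 6.1. ∎

**Proof of Corollary 1.3.** A closed characteristic projects to a simple closed orbit in $\Sigma/\Gamma$. The class of this orbit in $\pi_1(\Sigma/\Gamma)=\Gamma$ generates the stabilizer of the closed characteristic. So the elements of $\mathcal T_P(\Sigma)$ project to non-contractible orbits, and we may assume (F).

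Each $Q\in\Gamma$ commutes with $P$ and preserves $H$. It therefore acts on $E_h$, commutes with the circle action and preserves $\Psi_t$. So it maps an essential segment to an essential segment of the same class and length. By Corollary 4.2, $Q$ preserves each essential closed characteristic. Hence the $n$ closed characteristics of Proposition 6.1 have distinct projections. ∎

## References

[ALM] M. Abreu, H. Liu and L. Macarini, Symmetric periodic Reeb orbits on the sphere. *Trans. Amer. Math. Soc.* 377 (2024).

[Bre] G. Bredon, *Introduction to Compact Transformation Groups.* Academic Press, 1972.

[CGG] E. Çineli, V. L. Ginzburg and B. Z. Gürel, Closed orbits of dynamically convex Reeb flows: towards HZ- and multiplicity conjectures. arXiv:2410.13093.

[DoL] Y. Dong and Y. Long, Closed characteristics on partially symmetric compact convex hypersurfaces in $\mathbf R^{2n}$. *J. Differential Equations* 196 (2004).

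[Eke] I. Ekeland, *Convexity Methods in Hamiltonian Mechanics.* Springer, 1990.

[GiS] V. L. Ginzburg and J. Shon, On the filtered symplectic homology of prequantization bundles. *Internat. J. Math.* 29 (2018).

[GrM] D. Gromoll and W. Meyer, On differentiable functions with isolated critical points. *Topology* 8 (1969); Periodic geodesics on compact Riemannian manifolds. *J. Differential Geom.* 3 (1969).

[Law] J. Lawrence, Finite unions of closed subgroups of the $n$-dimensional torus. In *Applied Geometry and Discrete Mathematics*, Amer. Math. Soc., 1991.

[LLZ] C. Liu, Y. Long and C. Zhu, Multiplicity of closed characteristics on symmetric convex hypersurfaces in $\mathbf R^{2n}$. *Math. Ann.* 323 (2002).

[Lon] Y. Long, *Index Theory for Symplectic Paths with Applications.* Birkhäuser, 2002.

[LoZ] Y. Long and C. Zhu, Closed characteristics on compact convex hypersurfaces in $\mathbf R^{2n}$. *Ann. of Math.* 155 (2002).

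[Rab] P. Rabinowitz, Periodic solutions of Hamiltonian systems. *Comm. Pure Appl. Math.* 31 (1978).

[She] E. Shelukhin, On the Hofer–Zehnder conjecture. *Ann. of Math.* 195 (2022).

[Wan1] W. Wang, Symmetric closed characteristics on symmetric compact convex hypersurfaces in $\mathbf R^{2n}$. *J. Differential Equations* 246 (2009).

[Wan2] W. Wang, Closed characteristics on compact convex hypersurfaces in $\mathbf R^8$. *Adv. Math.* 297 (2016).

[WHL] W. Wang, X. Hu and Y. Long, Resonance identity, stability, and multiplicity of closed characteristics on compact convex hypersurfaces. *Duke Math. J.* 139 (2007).

[Wei] A. Weinstein, Periodic orbits for convex Hamiltonian systems. *Ann. of Math.* 108 (1978).

[Zha] D. Zhang, $P$-cyclic symmetric closed characteristics on compact convex $P$-cyclic symmetric hypersurface in $\mathbf R^{2n}$. *Discrete Contin. Dyn. Syst.* 33 (2013).
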